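\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Hook}{\Delta^{(M+1,1^{N-1})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Hook plethysms by factorizing binary forms]
{A short proof of the modular isomorphism for hook plethysms
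by factorizing binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the standard module for $\SL_2(\F)$, over a field $\F$ of any
characteristic. Guti\'errez, Mart\'inez, Szwej and Wildon proved that a hook
Weyl module of $\Sym^d E$ is the tensor product of two plethysms of symmetric
powers. We give a short, self-contained proof. The isomorphism is
multiplication of polynomials. It is injective because a non-zero polynomial
has no more roots than its degree, and surjective because a general binary
form has distinct roots. No tableaux, Koszul complexes, interpolation
identities or dimension formulae for Weyl modules are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$, of any characteristic, and write $E=\F^2$ for the standard
module for $\SL_2(\F)$. Applying a Weyl functor $\Delta^\lambda$ to the space
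$\Sym^d E$ of binary forms of degree $d$ gives the \emph{plethysm}
$\Delta^\lambda\Sym^d E$. In prime characteristic, modules with equal
characters need not be isomorphic, so isomorphisms between plethysms have to
be constructed. The basic example is the Wronskian isomorphism
\begin{equation}\label{eq:Wronskian}
  \Sym_N\Sym^{d-N+1}E\cong\Ext^N\Sym^d E,
\end{equation}
established over every field in \cite{AFPRW} and \cite{McDW}; here $\Sym_N$
denotes symmetric tensors. Mart\'inez and Wildon \cite{MW} found an analogue
for the partition $(2,1^{N-1})$ and conjectured one for all hooks. Their
conjecture was settled by Guti\'errez, Mart\'inez, Szwej and Wildon
\cite[Theorem~1.1 and Corollary~5.1]{GMSW}. The purpose of this paper is to
give a simpler proof of their result.

\begin{Theorem}[Hook plethysms]\label{thm:hook}
For all integers $M,d\ge0$ and $1\le N\le d+1$, we have
\[
  \Sym_M\Sym^{N-1}E\otimes\Sym_{M+N}\Sym^{d-N+1}E\cong\Hook\Sym^d E
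\]
as $\SL_2(\F)$-modules. The same holds for $\GL_2(\F)$ once the left-hand side
is tensored with ${\det}^{\binom N2}$.
\end{Theorem}

The companion result \cite[Theorem~1.2]{GMSW} follows in a few lines from one
of our two lemmas, so we include it too.

\begin{Theorem}[Trinomial plethysms]\label{thm:tri}
For all integers $M,N,d\ge0$, we have
\[
  \Sym_M\Sym^N E\otimes\Sym_{M+N}\Sym^d E
  \cong\Sym_N\Sym^d E\otimes\Sym_M\Sym^{d+N}E
\]
as $\GL_2(\F)$-modules.
\end{Theorem}

The only earlier proof of Theorem~\ref{thm:hook} known to us is the one in
\cite{GMSW}. Besides \eqref{eq:Wronskian}, it has four steps. The dimension of
the Weyl module is computed from the semistandard basis theorem and a
bijection on tableaux (Proposition~2.3 there). This dimension and a binomial
calculation identify the Weyl module with the kernel of a Koszul differential
(Lemma~2.4). Lagrange interpolation shows that the proposed map takes values
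in that kernel (Lemma~4.2). Finally, a product of interpolation operators on
rational functions supplies a left inverse (Proposition~4.10).

We use the same map, but evaluate it on tensor powers
$v\otimes\cdots\otimes v$. Over an algebraically closed field, both its image
and the Weyl module then turn out to be spanned by the tensors
\[
  (fg\wedge fg_1\wedge\cdots\wedge fg_{N-1})\otimes(fg)^{\otimes M},
\]
where $f$ is a form of degree $d-N+1$ and $g,g_1,\dots,g_{N-1}$ are forms of
degree $N-1$. This observation, Proposition~\ref{prop:image}, is the new
ingredient, and it replaces the first three steps. The fourth is reduced to
counting roots. The Wronskian isomorphism, which is the case $M=0$, and the
formula
\[
  \dim\Hook\Sym^d E=\binom{M+N-1}{M}\binom{M+d+1}{M+N}
\]
are now consequences of the proof rather than inputs to it.

Several ideas are borrowed. The description of \eqref{eq:Wronskian} as a
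multiplication map is in Raicu--Sam \cite[\S2.4]{RS} and Grinberg
\cite{Grinberg}. The polynomial model in \S\ref{subsec:polys} is that of
\cite{GMSW}, and the roots we count in Lemma~\ref{lem:roots} are the
interpolation nodes used there. That lemma is also a case of the classical
linear independence of staircase monomials over the symmetric polynomials
\cite[\S II.G]{Artin}, and Lemma~\ref{lem:powers} is standard. Both are proved
below.

\section{Preliminaries}

\subsection{Hook Weyl modules}\label{subsec:Weyl}
Let $V$ be a finite-dimensional $\F$-vector space. The \emph{lower symmetric
power} $\Sym_n V$ is the space of tensors in $V^{\otimes n}$ fixed by the
symmetric group $\mathfrak S_n$. We regard $\Ext^n V$ as the subspace of
$V^{\otimes n}$ spanned by the tensors
$u_1\wedge\cdots\wedge u_n
=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,
u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(n)}$. Let
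\[
  \partial:\Sym_{M+1}V\otimes V^{\otimes(N-1)}\longrightarrow V^{\otimes(M+N)}
\]
be the restriction of the linear map
\[
  (w_0\otimes\cdots\otimes w_M)\otimes(u_1\otimes\cdots\otimes u_{N-1})
  \longmapsto
  (w_0\wedge u_1\wedge\cdots\wedge u_{N-1})\otimes w_1\otimes\cdots\otimes w_M.
\]
The \emph{Weyl module} $\Hook V$ is the image of $\partial$. This is the usual
definition \cite[\S II.1]{ABW}, and it gives the module in \cite[\S2.3]{GMSW}:
the vectors $F_\Delta(t)$ there are the values of $\partial$ on the natural
basis of its domain.

\subsection{Spanning by tensor powers}

\begin{Lemma}\label{lem:powers}
Suppose that $\F$ is infinite, and let $h$ be a non-zero polynomial function
on $V$. Then $\Sym_n V$ is spanned by the tensors $v^{\otimes n}$ with
$h(v)\ne0$.
\end{Lemma}

\begin{proof}
Choose a basis of $V$. The orbit sums $m_\alpha$ of basis tensors, indexed by
their contents~$\alpha$, form a basis of $\Sym_n V$. If $v$ has coordinates
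$c=(c_i)$, then $v^{\otimes n}=\sum_\alpha c^\alpha m_\alpha$. Suppose that a
linear form $\theta$ on $\Sym_nV$ kills $v^{\otimes n}$ whenever $h(v)\ne0$.
Then the polynomial $h(c)\sum_\alpha\theta(m_\alpha)c^\alpha$ vanishes
everywhere, and so is zero. Hence every $\theta(m_\alpha)$ is zero.
\end{proof}

In particular, $\Hook V$ contains all the tensors
\begin{equation}\label{eq:generators}
  \partial\bigl(v^{\otimes(M+1)}\otimes u_1\otimes\cdots\otimes u_{N-1}\bigr)
  =(v\wedge u_1\wedge\cdots\wedge u_{N-1})\otimes v^{\otimes M},
\end{equation}
and, for $\F$ and $h$ as in the lemma, it is spanned by those with $h(v)\ne0$.

\subsection{Tensors as polynomials}\label{subsec:polys}
We view $\Sym^a E$ as the degree $a$ part of $\F[X,Y]$, on which $\GL_2(\F)$
acts by linear substitutions. The tensor power $\F[X,Y]^{\otimes n}$ is an
algebra under the product
\[
  (f_1\otimes\cdots\otimes f_n)\cdot(g_1\otimes\cdots\otimes g_n)
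  =f_1g_1\otimes\cdots\otimes f_ng_n,
\]
and $\GL_2(\F)$ acts on it by algebra automorphisms.

Set $Y=1$ and give $X$ a different name in each tensor factor. This identifies
$(\Sym^aE)^{\otimes n}$ with the polynomials in $n$ variables of degree at
most $a$ in each, and $\Sym_n\Sym^aE$ with the subspace $\Lambda_{\le a}$ of
symmetric ones. The identifications respect products. We use the alphabets
$\x=(x_1,\dots,x_N)$, $\y=(y_1,\dots,y_M)$ and $\z=(z_1,\dots,z_M)$.

\begin{Lemma}\label{lem:roots}
Let $P(\x,\y,\z)$ be a polynomial that is symmetric in the $M+N$ variables
$\x,\y$ and has degree at most $N$ in each $z_j$. If $P(\x,\y,\y)=0$, then
$P=0$.
\end{Lemma}

\begin{proof}
Let $P_j$ be obtained from $P$ by putting $z_1=y_1,\dots,z_j=y_j$. Thus
$P_0=P$ and $P_M=0$. Suppose that $P_j=0$, where $j\ge1$. Then $P_{j-1}$, as a
polynomial in $z_j$, has the root $y_j$. Since $P_{j-1}$ is unchanged when
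$y_j$ is swapped with any $x_i$, it also has the roots $x_1,\dots,x_N$. These
are $N+1$ distinct roots in an integral domain, and the degree is at most $N$,
so $P_{j-1}=0$. Descending induction on $j$ gives $P=0$.
\end{proof}

\section{Definition of the isomorphism and its basic properties}

In this section and the next, $M$, $N$ and $d$ are as in
Theorem~\ref{thm:hook}, and
\[
  U=\Sym^{d-N+1}E,\qquad W=\Sym^{N-1}E,\qquad V=\Sym^dE.
\]
Since $\dim W=N$, the space $\Ext^NW$ is a line. A triangular matrix with
diagonal entries $\alpha,\delta$ acts triangularly on the monomial basis of
$W$, with determinant $(\alpha\delta)^{\binom N2}$. The upper and lower
triangular matrices generate $\GL_2(\F)$, so
\begin{equation}\label{eq:det}
  \Ext^NW\cong{\det}^{\binom N2}.
\end{equation}

\begin{Definition}\label{def:mu}
Using the product in $\F[X,Y]^{\otimes(M+N)}$, define
\begin{align*}
  \mu:\Ext^NW\otimes\Sym_MW\otimes\Sym_{M+N}U&\longrightarrow V^{\otimes(M+N)}\\
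  \omega\otimes Q\otimes R&\longmapsto(\omega\otimes Q)\cdot R.
\end{align*}
\end{Definition}

Thus, for $f\in U$ and $g,g_1,\dots,g_{N-1}\in W$,
\begin{equation}\label{eq:key}
\begin{split}
  \mu\bigl((g\wedge g_1\wedge\cdots\wedge g_{N-1})
     &\otimes g^{\otimes M}\otimes f^{\otimes(M+N)}\bigr)\\
  &=(fg\wedge fg_1\wedge\cdots\wedge fg_{N-1})\otimes(fg)^{\otimes M}.
\end{split}
\end{equation}

\begin{Proposition}\label{prop:injective}
The map $\mu$ is an injective homomorphism of $\GL_2(\F)$-modules.
\end{Proposition}

\begin{proof}
It is a homomorphism because the group acts by algebra automorphisms. Fix a
non-zero $\omega\in\Ext^NW$. Every element of the domain has the form
$\omega\otimes P$ with
$P\in\Lambda_{\le N-1}[\z]\otimes\Lambda_{\le d-N+1}[\x,\y]$, and its image is
the polynomial $\omega(\x)P(\x,\y,\y)$. If this vanishes, then
$P(\x,\y,\y)=0$, and so $P=0$ by Lemma~\ref{lem:roots}.
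\end{proof}

\begin{Remark}
If $\omega=X^{N-1}\wedge X^{N-2}Y\wedge\cdots\wedge Y^{N-1}$, then
$\omega(\x)$ is the Vandermonde determinant. So $\mu$ is the map called
$(\zeta\otimes1)\circ\psi$ in \cite{GMSW}.
\end{Remark}

\section{The hook isomorphism --- Proof of Theorem~\ref{thm:hook}}

We find the image of $\mu$ by reading \eqref{eq:key} in both directions.

\begin{Proposition}\label{prop:image}
The image of $\mu$ is $\Hook V$.
\end{Proposition}

\begin{proof}
In the bases built from monomials, $\mu$ and $\partial$ are given by integer
matrices that do not depend on $\F$. Whether two matrices have the same column
space is unaffected by extending the field. We may therefore take $\F$ to be
algebraically closed.

By Lemma~\ref{lem:powers}, the domain of $\mu$ is spanned by the tensors
$\omega\otimes g^{\otimes M}\otimes f^{\otimes(M+N)}$ with $g\ne0$. Extend $g$
to a basis $g,g_1,\dots,g_{N-1}$ of $W$. Then $\omega$ is a multiple of
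$g\wedge g_1\wedge\cdots\wedge g_{N-1}$, and the right-hand side of
\eqref{eq:key} has the form \eqref{eq:generators}. Hence
$\im\mu\subseteq\Hook V$.

For the converse, let $h(v)$ be the coefficient of $X^d$ in $v\in V$
multiplied by the discriminant of $v$ (taken to be $1$ if $d\le1$). By
Lemma~\ref{lem:powers}, $\Hook V$ is spanned by the tensors
\eqref{eq:generators} with $h(v)\ne0$, that is, with
\[
  v=c\,(X-r_1Y)\cdots(X-r_dY),\qquad c\ne0,\quad r_1,\dots,r_d\text{ distinct}.
\]
Fix such a form $v$, and put
\[
  v_i=\frac{Yv}{X-r_iY}\in V\qquad(1\le i\le d).
\]
Of the $d+1$ non-zero forms $v,v_1,\dots,v_d$, exactly one is non-zero at the
point $(r_i,1)$, namely $v_i$. They are therefore linearly independent, and so
are a basis of $V$. Expanding $u_1,\dots,u_{N-1}$ in this basis writes
\eqref{eq:generators} as a linear combination of the tensors
\begin{equation}\label{eq:special}
  (v\wedge v_{i_1}\wedge\cdots\wedge v_{i_{N-1}})\otimes v^{\otimes M},
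  \qquad 1\le i_1<\cdots<i_{N-1}\le d.
\end{equation}
All the forms in \eqref{eq:special} are divisible by
\[
  f=\prod_{i\notin\{i_1,\dots,i_{N-1}\}}(X-r_iY),
\]
which has degree $d-N+1$. So \eqref{eq:special} is the right-hand side of
\eqref{eq:key} with $g=v/f$ and $g_k=v_{i_k}/f$. Hence
$\Hook V\subseteq\im\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
By Propositions~\ref{prop:injective} and~\ref{prop:image}, $\mu$ is a
$\GL_2(\F)$-isomorphism
\[
  \Ext^NW\otimes\Sym_MW\otimes\Sym_{M+N}U\cong\Hook V.
\]
By \eqref{eq:det}, the first factor is ${\det}^{\binom N2}$, which is trivial
on $\SL_2(\F)$.
\end{proof}

\begin{Example}
Take $M=1$ and $N=d=2$, so that the theorem reads
$E\otimes\Sym_3E\cong\Delta^{(2,1)}\Sym^2E$. Let $v=ab$, where $a=X-rY$,
$b=X-sY$ and $r\ne s$. Then $v,Yb,Ya$ is a basis of $\Sym^2E$, so each tensor
$(v\wedge u)\otimes v$ is a linear combination of
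\begin{align*}
  (v\wedge Yb)\otimes v&=\mu\bigl((a\wedge Y)\otimes a\otimes b^{\otimes3}\bigr),\\
  (v\wedge Ya)\otimes v&=\mu\bigl((b\wedge Y)\otimes b\otimes a^{\otimes3}\bigr).
\end{align*}
\end{Example}

\begin{Remark}
Up to sign, $v_i$ is the derivative of $v$ with respect to $r_i$. The basis
$v,v_1,\dots,v_d$ thus expresses the familiar fact that, away from the
discriminant, the roots are local coordinates on $\mathbb P(V)$. Our choice of
this basis was suggested by the role of the same fact in Solomon's theorem on
invariant differential forms \cite{Solomon}.
\end{Remark}

\begin{Remark}[Integral version]
Although the proof passes to an algebraic closure, it shows that $\mu$ is an
isomorphism onto $\im\partial$ over $\mathbb Z$, and indeed over any
commutative ring. The integer matrix $\mu$ is injective modulo every prime, so
it is split injective over $\mathbb Z$. Since $\im\partial\subseteq\im\mu$
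over $\mathbb Q$, it follows that $\partial=\mu\nu$ for an integer matrix
$\nu$. By Propositions~\ref{prop:injective} and~\ref{prop:image}, $\nu$ is
surjective modulo every prime, and hence over $\mathbb Z$. Both the split
injectivity of $\mu$ and the surjectivity of $\nu$ survive any change of ring.
\end{Remark}

\section{The trinomial isomorphism --- Proof of Theorem~\ref{thm:tri}}

Here we follow \cite[\S6]{GMSW}, with Lemma~\ref{lem:roots} in place of the
left inverse used there.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Send $Q\otimes R\in\Sym_M\Sym^NE\otimes\Sym_{M+N}\Sym^dE$ to the product
$(1^{\otimes N}\otimes Q)\cdot R$ in $\F[X,Y]^{\otimes(M+N)}$. As before, this
commutes with $\GL_2(\F)$. In the polynomial model it is the map
\begin{align*}
  \Lambda_{\le N}[\z]\otimes\Lambda_{\le d}[\x,\y]
    &\longrightarrow\Lambda_{\le d}[\x]\otimes\Lambda_{\le d+N}[\y]\\
  P(\x,\y,\z)&\longmapsto P(\x,\y,\y),
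\end{align*}
which is injective by Lemma~\ref{lem:roots}. Counting orbit sums gives
$\dim\Sym_n\Sym^aE=\binom{n+a}{n}$. Both sides therefore have dimension
$(M+N+d)!/(M!\,N!\,d!)$, and the map is bijective.
\end{proof}

\end{document}
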